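# The handleswap axiom is redundant: a short proof of naturality for Heegaard Floer homology over $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proofs that Heegaard Floer homology is natural verify four axioms of Juhász, Thurston and Zemke. The hard one, handleswap invariance, is proved by counting holomorphic triangles. We show that it follows formally from the other three, for invariants with values in any category: the lantern relation forces the handleswap monodromy $\theta$ to satisfy $\theta=\theta^2$. This gives a short proof of Gartner's theorem that integral Heegaard Floer homology is natural up to sign. A normalization using twisted $HF^\infty$ then removes the sign.

## 1. Introduction

Let $\mathrm{Man}_*$ be the category of closed, connected, oriented, based 3-manifolds and orientation-preserving based diffeomorphisms. Let $K(\mathbb Z[U])$ be the homotopy category of complexes of $\mathbb Z[U]$-modules. For an additive category $\mathcal C$, let $P(\mathcal C)$ be its quotient by $f\sim -f$.

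### Known results

Ozsváth and Szabó [OS1, OS2] defined $\widehat{HF}$, $HF^-$, $HF^+$ and $HF^\infty$ up to isomorphism. Juhász, Thurston and Zemke [JTZ] proved that an invariant of Heegaard diagrams is natural if it satisfies four axioms: functoriality, commutativity, continuity and handleswap invariance. They verified these axioms over $\mathbb F_2$.

Gartner [G] verified them over $\mathbb Z$ up to sign. His main theorem [G, Theorem 1.1] says that each flavor $HF^\circ$ is a functor from $\mathrm{Man}_*$ to transitive systems in $P(\mathbb Z[U]\text{-Mod})$, and that isotopic diffeomorphisms have the same image. He deduces it from a chain-level statement [G, Theorem 1.3].

Abouzaid and Manolescu [AM] proved naturality over $\mathbb Z$ with no sign ambiguity. They use orientations coming from coupled Spin structures, which they expect, but do not prove, to agree with the canonical orientations of [OS2]. They follow the scheme of [JTZ] and also check signs around loops of handleslides.

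The hard axiom is handleswap invariance. It is proved in [JTZ, §9.3] and [G, §8] by counting holomorphic triangles in a connected sum with a genus two triple diagram. This requires compactness, transversality and gluing for moduli spaces with matching conditions. Over $\mathbb Z$ it also requires coherent orientations of those spaces.

### What is new

**Theorem A.** *For an invariant of Heegaard diagrams with values in any category, functoriality, commutativity and continuity imply handleswap invariance.*

The proof, in §3, uses only curves on a surface of genus three. It makes the triangle count unnecessary, and it leads to the following theorem.

**Theorem B.** *Let $CF^\circ$ be any of $\widehat{CF}$, $CF^-$, $CF^+$, $CF^\infty$. In (a) and (b), use the canonical orientation systems of [OS2] and sum over all $\mathrm{Spin}^c$ structures.*

*(a) The signs of the maps induced by Heegaard moves and diffeomorphisms can be chosen so that $CF^\circ$ satisfies all four axioms in $K(\mathbb Z[U])$.*

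*(b) These maps define functors $CF^\circ:\mathrm{Man}_*\to K(\mathbb Z[U])$ and $HF^\circ:\mathrm{Man}_*\to\mathbb Z[U]\text{-Mod}$ whose values are the complexes and modules of Ozsváth and Szabó. Isotopic diffeomorphisms induce the same map.*

*(c) Fix $(Y,z)$, a $\mathrm{Spin}^c$ structure $\mathfrak s$ and any orientation system, canonical or not. The complexes $CF^\circ(\mathcal H,\mathfrak s)$ of the strongly $\mathfrak s$-admissible diagrams $\mathcal H$ embedded in $(Y,z)$ form a transitive system in $P(K(\mathbb Z[U]))$.*

Pass to the projectivized categories and regard an object as a one-term transitive system. Then (b) gives Theorem 1.1 of [G], and (a) gives Theorem 1.3. Part (c) is [G, Corollary 1.5].

As in [G], we take as given the topological theorem of [JTZ], stated in §2, and the invariance maps of Ozsváth and Szabó, described in §4.1. Neither asserts handleswap invariance. We use no result proved in [G], in [AM] or in [JTZ, §9.3].

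### Sources of the ideas

The diffeomorphism in a handleswap is an *eyeglass twist* in the sense of Freedman and Scharlemann [FS]. They observed that such a twist factors when one lens is split in two, and Zupan [Zu, Remark 2.7] notes the connection with the lantern relation. Our use of that relation imitates Harer's proof that mapping class groups of genus at least three are perfect [FM, §5.1]. Lemma 4.1 is a standard compactness argument; compare [JTZ, Proposition 9.27] and [Ze, Lemma 5.4]. Gartner [G, §1.2] suggested using twisted $HF^\infty$ to fix a sign in involutive Floer homology, and §5 applies that idea to the naturality maps themselves.

## 2. The axioms

An *isotopy diagram* $H=(\Sigma,[\boldsymbol\alpha],[\boldsymbol\beta],z)$ is a pointed Heegaard diagram, possibly of genus zero, whose curves are taken up to isotopy in $\Sigma\setminus z$. Isotopy diagrams are the vertices of a graph $\mathcal G$ with the following edges.

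- There is one *$\alpha$-equivalence* $H\to H'$ whenever $H$ and $H'$ differ by handleslides of the $\alpha$-curves away from $z$. The *$\beta$-equivalences* are defined in the same way.
- A *stabilization* replaces a disc $D$, disjoint from $z$ and from the curves of some representative, by a one-holed torus $T$. The torus contains a new $\alpha$-curve and a new $\beta$-curve, which cross once. The reverse edge is a *destabilization*.
- There is an edge $d:H\to dH$ for each orientation-preserving pointed diffeomorphism $d$.

### Eyeglass twists and handleswaps

Write $\tau_c$ for the Dehn twist about a curve $c$, with a fixed handedness. Suppose an arc $v$ joins two disjoint curves $a$ and $b$. Thin one-sided collars of $a$ and $b$, together with a thin band along $v$, form a pair of pants $Q_v$. Its boundary consists of $a$, $b$ and their band sum $c_v$.

Now stabilize a disc several times, in disjoint subdiscs, and call the new $\alpha$- and $\beta$-curves $a_i$ and $b_i$. A *bridge* is an embedded arc $v$ in the stabilized disc that runs from $a_i\setminus b_i$ to $b_j\setminus a_j$, for some $i\neq j$, and whose interior misses all the curves. Its *eyeglass twist* is

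$$t_v=\tau_{c_v}\,\tau_{a_i}^{-1}\,\tau_{b_j}^{-1},$$

which we represent by a diffeomorphism supported in $Q_v$.

The curve $b_i$ meets $Q_v$ in a single arc, from $a_i$ to $c_v$. Up to twisting about $b_j$, the map $t_v^{\pm1}$ pushes the hole $b_j$ once around the hole $a_i$, dragging a finger of this arc with it. The situation for $a_j$ is symmetric. Hence:

> $(*)$ The map $t_v^{\pm1}$ slides $b_i$ over $b_j$ and slides $a_j$ over $a_i$. Each slide is along an arc in $Q_v$ whose interior misses the original curves. All other curves are fixed.

Suppose $H$ contains a twice-stabilized disc with a bridge $v$. A *simple handleswap* is the loop

$$H\longrightarrow H'\longrightarrow g^{-1}H\xrightarrow{\ g\ }H,\qquad g=t_v^{\pm1},$$

whose first two edges are the $\alpha$-slide and the $\beta$-slide in $(*)$. This is [JTZ, Definition 2.31] put into words. The figure there fixes one exponent, and we treat both.

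### Strong Heegaard invariants

Let $F$ assign an object of some category to each vertex of $\mathcal G$, and an isomorphism to each edge. It is a *strong Heegaard invariant* [JTZ, Definitions 2.29 and 2.32] if the following axioms hold.

**(A1) Functoriality.** $F$ is a functor on $\alpha$-equivalences, on $\beta$-equivalences and on diffeomorphisms. A destabilization induces the inverse of the corresponding stabilization.

**(A2) Commutativity.** $F$ makes the following squares commute.

- **(R1)** An $\alpha$-equivalence and a $\beta$-equivalence, performed in either order.
- **(R2)** An equivalence and a stabilization, performed in either order.
- **(R3)** An equivalence and a diffeomorphism, performed in either order.
- **(R4)** Two stabilizations in disjoint discs, performed in either order.
- **(R5)** Stabilizations $H\to H^+$ and $H'\to H'^+$ that replace $D$ by $T$ and $D'$ by $T'$, together with diffeomorphisms $f:H\to H'$ and $g:H^+\to H'^+$ such that $f(D)=D'$, $g(T)=T'$, and $f=g$ outside $D$.

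**(A3) Continuity.** If $d:H\to H$ is isotopic to the identity of $(\Sigma,z)$, then $F(d)=\mathrm{id}$.

**(A4) Handleswap invariance.** The composite of $F$ around every simple handleswap is the identity.

**Theorem 2.1** [JTZ, Proposition 2.36 and Theorem 2.38]. *Any two isotopy diagrams $H,H'$ embedded in $(Y,z)$ are joined by a path of embedded diagrams whose edges are equivalences, stabilizations, destabilizations, and diffeomorphisms isotopic to the identity in $(Y,z)$. If $F$ is a strong Heegaard invariant, the composite $\Psi_{H,H'}$ of $F$ along such a path does not depend on the path.*

The theorem is proved there for sutured manifolds and any target category. The passage to based manifolds is in [JTZ, §2.5].

## 3. Proof of Theorem A

Assume that $F$ satisfies (A1)–(A3).

### 3.1. The monodromy homomorphism

Write $H\sim H'$ if $H'$ is reached from $H$ by an $\alpha$-equivalence followed by a $\beta$-equivalence, and let $\Phi_{H,H'}$ be the composite of $F$ along these two edges. By (A1), (R1) and (R3),

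$$\Phi_{H',H''}\,\Phi_{H,H'}=\Phi_{H,H''},\qquad F(d)\,\Phi_{H,H'}=\Phi_{dH,dH'}\,F(d).$$

It follows that

$$\rho_H(d)=\Phi_{dH,H}\circ F(d)\in\operatorname{Aut}F(H)$$

defines a homomorphism on the group of diffeomorphisms $d$ of $(\Sigma,z)$ with $dH\sim H$. By (A3), $\rho_H(d)$ depends only on the isotopy class of $d$. By $(*)$, eyeglass twists belong to this group.

The composite around a simple handleswap is $F(g)\,\Phi_{H,g^{-1}H}=\rho_H(g)$. So we must show that $\rho_H(t_v)=1$.

### 3.2. Adding a third handle

The diagram $H$ in a simple handleswap is obtained from a diagram $H_\emptyset$ by replacing two discs $D_1,D_2$ with tori $T_1,T_2$. Both discs lie in a larger disc $D$ that misses $z$ and the curves of $H_\emptyset$. Choose a third disc $D_3\subset D$ close to $\partial D$, so that it misses $D_1$, $D_2$ and $Q_v$. For $I\subset\{1,2,3\}$, let $H_I$ be obtained from $H_\emptyset$ by replacing $D_i$ with a torus $T_i$ for each $i\in I$. Thus $H=H_{12}$.

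The twist $t_v$ and the slides in $(*)$ take place away from $D_3$. One square (R5) and two squares (R2) therefore give

$$\rho_{H_{123}}(t_v)\circ F(H_{12}\to H_{123})=F(H_{12}\to H_{123})\circ\rho_{H_{12}}(t_v).$$

Put $\rho=\rho_{H_{123}}$, and let $W$ be the genus three subsurface of $H_{123}$ that replaces $D$. It now suffices to show that $\rho(t_v)=1$ for every bridge $v$ in $W$.

### 3.3. All bridges have the same monodromy

Let $N$ be the group of diffeomorphisms supported in the interior of $W$ that permute the three ordered pairs $(a_i,b_i)$.

**Lemma 3.1.** *$\rho(n)=1$ for every $n\in N$.*

*Proof.* By (R4), the composite $\sigma:F(H_\emptyset)\to F(H_{123})$ of the three stabilizations does not depend on their order.

Let $n$ induce the permutation $\pi$. Since $T_i$ is a regular neighborhood of $a_i\cup b_i$, we may isotope $n$ within $N$ so that $n(T_i)=T_{\pi(i)}$. Extend the restriction of $n$ to the complement of the tori by diffeomorphisms $D_i\to D_{\pi(i)}$. Using $n$ on $T_i$ for $i\in I$, and these extensions on $D_i$ for $i\notin I$, we obtain diffeomorphisms $n_I:H_I\to H_{\pi(I)}$.

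For $i\notin I$, the maps $n_I$ and $n_{I\cup\{i\}}$ form a square (R5). Three such squares give

$$F(n)\circ\sigma=\sigma\circ F(n_\emptyset).$$

The diffeomorphism $n_\emptyset$ is supported in the disc $D$, so it is isotopic to the identity. By (A3), $F(n_\emptyset)=\mathrm{id}$. Hence $\rho(n)=F(n)=\mathrm{id}$. ∎

**Lemma 3.2.** *The automorphism $\theta=\rho(t_v)$ is the same for all bridges $v$ in $W$.*

*Proof.* Cut $W$ along the six curves. The result is a disc with three square holes. The sides of each hole are labelled alternately $a$ and $b$, and opposite sides are identified in $W$. A bridge joins an $a$-side of one hole to a $b$-side of another. Cutting along the bridge as well leaves a disc with two holes. The cyclic pattern of labels and identifications around these two holes is the same for every bridge.

Given bridges $v$ and $v'$, the two cut surfaces are therefore related by an orientation-preserving diffeomorphism that respects the patterns and is the identity near $\partial W$. Regluing gives $n\in N$ with $n(v)=v'$. Then $t_{v'}$ is isotopic to $n\,t_v\,n^{-1}$, and Lemma 3.1 applies. ∎

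### 3.4. The lantern relation

**Lemma 3.3.** *There are bridges $u,v,w$ in $W$ such that $t_u\,t_v\,t_u^{-1}$ is isotopic to $t_v\,t_w$ or to $t_w\,t_v$.*

*Proof.* Let $u$ be a bridge from $a_2$ to $b_3$. By $(*)$, $t_u$ slides $b_2$ over $b_3$ along an arc $r\subset Q_u$ whose interior misses the six curves.

Choose a bridge $v$ from $a_1$ to $b_2$ that misses $Q_u$ and arrives at $b_2$ on the side from which $r$ leaves. This is possible because the complement in $W$ of the six curves and $Q_u$ is connected. We now have a chain

$$a_1\ \overset{v}{\longleftrightarrow}\ b_2\ \overset{r}{\longleftrightarrow}\ b_3 .$$

Form $Q_v$ and $Q_r$ using the same collar of $b_2$. Their union $S$ is a four-holed sphere, bounded by $a_1$, $b_2$, $b_3$ and a fourth curve $e$.

The map $t_u$ fixes $a_1$ and, up to isotopy, takes $b_2$ to $c_r$. The curve $c_v$ crosses $Q_u$ once, parallel to $b_2$, so $t_u$ slides it over $b_3$ along the same arc $r$. The result is $e$. Hence, as mapping classes,

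$$t_u\,t_v\,t_u^{-1}=\tau_e\,\tau_{a_1}^{-1}\,\tau_{c_r}^{-1}.\tag{1}$$

The endpoints of $v$ and $r$ divide $b_2$ into two arcs. One of them misses $a_2$, since $a_2$ meets $b_2$ only once. Follow $v$, then this arc, then $r$, and push the resulting path off $v\cup b_2\cup r$ within $S$. This gives a bridge $w$ from $a_1$ to $b_3$.

The arcs $v,w,r$ are disjoint and join the boundary components $a_1,b_2,b_3$ of $S$ in pairs. This is the configuration of the lantern relation [FM, Proposition 5.1], which says that

$$\tau_{c_v}\,\tau_{c_w}\,\tau_{c_r}=\tau_{a_1}\,\tau_{b_2}\,\tau_{b_3}\,\tau_e,$$

possibly with the first two factors exchanged, depending on the orientation of the configuration. The four boundary twists commute with everything supported in $S$. So

$$t_v\,t_w=\tau_{c_v}\tau_{c_w}\,\tau_{a_1}^{-2}\,\tau_{b_2}^{-1}\,\tau_{b_3}^{-1}=\tau_e\,\tau_{a_1}^{-1}\,\tau_{c_r}^{-1},$$

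or the same holds with $v$ and $w$ exchanged. Compare with (1). ∎

Apply $\rho$ to Lemma 3.3. By Lemma 3.2 we obtain $\theta\,\theta\,\theta^{-1}=\theta\,\theta$. Hence $\theta=1$, which proves Theorem A. ∎

**Remark.** On the span of the classes $[b_i]$ in $H_1(W)$, eyeglass twists act by elementary matrices, and Lemma 3.3 lifts the Steinberg relation $[e_{12},e_{23}]=e_{13}$. This explains the third handle. The whole proof takes place in a disc and its stabilizations, so it applies unchanged to sutured diagrams.

## 4. The first three axioms for Heegaard Floer complexes

### 4.1. Input from Ozsváth and Szabó

Let $H$ be an isotopy diagram of $Y$, let $\mathfrak s\in\mathrm{Spin}^c(Y)$, and let $\Pi\cong H_2(Y)$ be the group of periodic domains. A *model* $M$ for $(H,\mathfrak s)$ consists of:

- a strongly $\mathfrak s$-admissible representative of $H$ that realizes $\mathfrak s$;
- generic almost complex data $J$, as in [OS1] or in the equivalent cylindrical formulation [L];
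- a coherent orientation system;
- an additive assignment of elements of $\Pi$ to Whitney discs, used to define twisted coefficients.

Models exist by [OS1, §5]. A model gives the totally twisted complex $\underline{CF}^-(M)$ over $\mathbb Z[U][\Pi]$. Setting $e^h=1$ for all $h\in\Pi$ recovers $CF^-(M)$.

Equivalence classes of orientation systems form a torsor over $\operatorname{Hom}(\Pi,\pm1)$. Changing the system by $\chi$ amounts to the substitution $e^h\mapsto\chi(h)e^h$.

Each edge of $\mathcal G$ identifies the $\mathrm{Spin}^c$ structures and the groups $\Pi$ at its two ends. All maps below are linear over $\mathbb Z[U][\Pi]$ under these identifications. Write $f\approx g$ if $f$ is chain homotopic to $\pm e^h g$ for some $h\in\Pi$. We quote three facts.

**(F1)** [OS2, Theorem 10.12 and Remark 10.13]. *For every $\mathfrak s$, the twisted homology $\underline{HF}^\infty(M)$ is isomorphic to $\mathbb Z[U,U^{-1}]$ as a $\mathbb Z[U,U^{-1}]$-module.*

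Each $e^h$ therefore acts on it as $\pm U^k$ for some $k$. For exactly one class of orientation systems, all these signs are $+$. This is the *canonical* class.

Each Heegaard move induces an orientation system on its target and a homotopy equivalence of twisted complexes. So it carries the canonical class to the canonical class. From now on, all models have canonical orientation systems.

Two such systems, or two additive assignments, give complexes that are identified by rescaling the generators. The rescaling is determined up to one overall factor $\pm e^h$, because any two generators are joined by a Whitney disc. We include these identifications among the maps $\Phi$ below.

**(F2)** [OS1, §§6–9; OS3, Theorem 2.3 and Lemmas 2.11–2.13]. *Let $M,M'$ be models for $(H,\mathfrak s)$ and $(H',\mathfrak s)$, where $H\sim H'$. Continuation maps and triangle maps give a homotopy equivalence $\Phi_{M,M'}:\underline{CF}^-(M)\to\underline{CF}^-(M')$, well defined up to $\approx$. These maps satisfy $\Phi_{M',M''}\Phi_{M,M'}\approx\Phi_{M,M''}$. If only $J$ changes, then $\Phi_{M,M'}$ is the continuation map.*

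Let $E=\mathbb C/\mathbb Z[i]$. Its two curves are the images of $\mathbb R$ and $i\mathbb R$, and they meet at $c=0$. We form connected sums with $E$ at the point $(1+i)/2$.

**(F3)** [OS1, Theorems 10.1 and 10.2; OS3, Lemma 2.15]. *Let $p$ be a generic point off the curves of $M$. If the neck is long enough, then $\mathbf x\mapsto\mathbf x\times c$ is an isomorphism $\sigma:\underline{CF}^-(M)\to\underline{CF}^-(M\#_pE)$. If $M'$ is as in (F2) and its curves also miss $p$, then*

$$\sigma\circ\Phi_{M,M'}\approx\Phi_{M\#_pE,\,M'\#_pE}\circ\sigma.$$

The orientation system on $M\#_pE$ is obtained from that of $M$ by gluing in, at the neck, closed holomorphic curves with their complex orientations. It therefore varies continuously with the length and gluing angle of the neck. When there are two necks, it does not depend on the order in which they are formed.

*On the form of (F2) and (F3).* They are proved over $\mathbb Z$, up to sign, in [OS3, §2], which also treats twisted coefficients. They are arranged as above in [JTZ, §9.1]. Both sources phrase the conclusions on homology, but the proofs construct chain homotopies, and the chain-level form is the one used in [HM, Proposition 2.3] and [G, §6]. Each homotopy identity comes from counting the ends of moduli spaces one homotopy class at a time. It therefore holds with twisted coefficients, where a polygon is weighted by the class in $H_2(Y)$ of its domain, taken relative to a reference polygon and capped off in the two handlebodies. We do not use [OS3, Theorem 2.1], whose proof had the gap repaired in [JTZ].

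### 4.2. A compactness lemma

**Lemma 4.1.** *Fix a model $M$ with almost complex data $J$. Let $J_t$ be a path of almost complex data of one of the following kinds.*

*(i) It is a path on the diagram of $M$ that is sufficiently close to the constant path $J$.*

*(ii) It is a path on $M\#_pE$ or on $M\#_{p_1}E\#_{p_2}E$ along which only the lengths and gluing angles of the necks vary, and all necks remain sufficiently long.*

*If the orientation system is transported along the path, then the continuation map sends every generator to itself.*

*Proof.* The continuation map counts strips of Maslov index $0$. In case (ii), classes of strips correspond bijectively to those of $M$, preserving the index and the non-negativity of domains. By strong admissibility, only finitely many classes of index $0$ have non-negative domain [OS1, Lemma 4.14].

Suppose one of them, $\phi\neq0$, has holomorphic representatives for a sequence of paths that converge to the constant path, or whose minimal neck lengths tend to infinity. Gromov compactness then gives a broken $J$-holomorphic representative of $\phi$ in $M$. In case (ii), one applies it away from the connected sum points and then removes singularities, as in [OS1, §10] and [L, §12].

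Every nonconstant strip in the limit has positive index, because $J$ is generic. Every bubble has domain $m[\Sigma]$ with $m\geq0$ and contributes $2m$ to the index. Since $\phi\neq0$, we get $\mu(\phi)>0$, a contradiction.

So only constant strips are counted. They are regular, and each counts $+1$ for the transported orientations. ∎

### 4.3. Verifying the axioms

Let $\mathcal T$ be the following category. An object is a family of complexes over a common ring $\mathbb Z[U][\Pi]$. A morphism consists of an isomorphism of the groups $\Pi$, a bijection of the index sets, and, for each index, an $\approx$-class of compatible homotopy equivalences.

Choose a model $M_{H,\mathfrak s}$ for every $(H,\mathfrak s)$, and set

$$\underline F(H)=\big(\underline{CF}^-(M_{H,\mathfrak s})\big)_{\mathfrak s}\in\mathcal T.$$

By (F2), the maps $\Phi$ identify all models for $(H,\mathfrak s)$ consistently. We may therefore define and compare morphisms one $\mathfrak s$ at a time, using whichever models are convenient.

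**Proposition 4.2.** *With the maps defined in the proof, $\underline F$ satisfies (A1)–(A3). By Theorem A, it is therefore a strong Heegaard invariant.*

*Proof.* **Equivalences and diffeomorphisms.** To an equivalence assign $\Phi$. To a diffeomorphism $d$ assign the tautological isomorphism $d_*$ from the complex of $M$ to that of the pushed-forward model $d_*M$. All the data defining $\Phi$ can be pushed forward, so $d_*\Phi\approx\Phi d_*$. Thus $\underline F(d)$ is well defined, and (R3) holds. Functoriality for diffeomorphisms is immediate. Functoriality for equivalences and (R1) both follow from (F2).

**Continuity.** By the fragmentation lemma [B, §2.1], the identity component of $\mathrm{Diff}(\Sigma,z)$ is generated by the time-one maps of isotopies that fix $z$ and are supported in a disc $B$ with $z\notin\partial B$. The usual proof cuts off a short isotopy $d_t$ as $x\mapsto d_{t\lambda(x)}(x)$, and this keeps $z$ fixed.

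Given $B$, choose a model $M$ whose curves miss $B$. To find one, push any model forward by a pointed isotopy that carries a small disc missing the curves onto $B$. An isotopy supported in $B$ is a product of arbitrarily short ones. By functoriality, it is enough to treat a short isotopy $d_t$.

The map $(d_1)_*$ sends every generator to itself. By Lemma 4.1(i), so does the continuation map along the path of models $(d_t)_*M$. Thus $(d_1)_*\approx\Phi$, which says that $\underline F(d_1)=\mathrm{id}$. This proves (A3).

**Stabilizations.** Let $H\to H^+$ replace $D\subset\Sigma$ by $T\subset\Sigma^+$. Choose a model $M$ whose curves miss $D$ and whose stabilization represents $H^+$. Choose also a generic point $p\in D$, a long neck, and a diffeomorphism $\iota:\Sigma\#_pE\to\Sigma^+$ that matches the curves and is the identity outside $D$. Assign $\iota_*\sigma$ to the stabilization, and its inverse to the destabilization.

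We check that the choices do not matter.

- Independence of $M$ is (F3).
- Independence of the neck length and gluing angle is Lemma 4.1(ii).
- Two choices of $\iota$ differ by a diffeomorphism of $T$ that fixes the boundary and preserves both curves. Such a map is isotopic to a power of the half twist along $\partial T$. The isotopy has no effect, by (A3). Because $E$ has the symmetry $-1$, the half twist is realized by turning the gluing angle through $\pi$. So it has no effect either.
- Any two choices of $p$ are related by a diffeomorphism supported in $D$. Pushing all the choices forward by it has no effect, by (A3).

This completes (A1), and (R2) is now (F3).

For (R5), let $(M,p,\iota)$ be choices for $H\to H^+$. Then $\big(f_*M,\ f(p),\ g\circ\iota\circ(f\#\mathrm{id})^{-1}\big)$ are choices for $H'\to H'^+$. With these choices the square commutes exactly.

For (R4), both composites are given by $\mathbf x\mapsto\mathbf x\times c_1\times c_2$, with target $M\#_{p_1}E\#_{p_2}E$. They differ only in the lengths of the two necks, all of which may be taken arbitrarily large. By Lemma 4.1(ii), the map $\Phi$ between the two targets sends every generator to itself. So the composites agree. ∎

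## 5. Proof of Theorem B

The complexes $\widehat{CF}$, $CF^\infty$ and $CF^+$ are obtained from $CF^-$ by tensoring over $\mathbb Z[U]$ with $\mathbb Z[U]/(U)$, $\mathbb Z[U,U^{-1}]$ and $\mathbb Z[U,U^{-1}]/\mathbb Z[U]$. These operations are additive functors on $K(\mathbb Z[U])$, so it suffices to treat $CF^-$.

**(a)** For a model $M$, put

$$L(M)=\underline{HF}^\infty(M)/(U-1),\qquad C(M)=CF^-(M)\otimes_{\mathbb Z}L(M).$$

By (F1), $L(M)$ is infinite cyclic. Every $e^h$ acts trivially on it, because the orientation system is canonical.

A homotopy equivalence $f:\underline{CF}^-(M)\to\underline{CF}^-(M')$ induces a homotopy equivalence $\bar f:CF^-(M)\to CF^-(M')$ and an isomorphism $L(f):L(M)\to L(M')$. Set $C(f)=\bar f\otimes L(f)$. This construction respects composition and homotopy.

Multiplying $f$ by $e^h$ changes neither factor of $C(f)$. Multiplying $f$ by $-1$ changes the sign of both factors. Hence $f\approx g$ implies $C(f)=C(g)$ in $K(\mathbb Z[U])$. By Proposition 4.2,

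$$F(H)=\bigoplus_{\mathfrak s}C(M_{H,\mathfrak s})$$

is a strong Heegaard invariant with values in $K(\mathbb Z[U])$. Choosing a generator of each $L(M)$ identifies $C(M)$ with $CF^-(M)$, and $C(f)$ with one of $\pm\bar f$. This proves (a).

**(b)** Theorem 2.1 gives a transitive system of isomorphisms $\Psi_{H,H'}:F(H)\to F(H')$, indexed by the diagrams embedded in $(Y,z)$. Choose one such diagram $H_Y$, and set $CF^-(Y,z)=F(H_Y)$.

For a diffeomorphism $\varphi:(Y,z)\to(Y',z')$ and a diagram $H$ in $Y$ with surface $\Sigma$, define

$$CF^-(\varphi)=\Psi_{\varphi H,\,H_{Y'}}\circ F(\varphi|_\Sigma)\circ\Psi_{H_Y,\,H}.$$

Any edge allowed in Theorem 2.1 forms a commuting square with its image under $\varphi$, by (R3), (R5) or (A1). So this definition does not depend on $H$. It respects identities and composition by (A1).

If $\varphi$ is isotopic to the identity of $(Y,z)$, then $\varphi|_\Sigma:H\to\varphi H$ is itself an edge allowed in Theorem 2.1. Hence $F(\varphi|_\Sigma)=\Psi_{H,\varphi H}$, and $CF^-(\varphi)=\mathrm{id}$. It follows that isotopic diffeomorphisms induce the same map. Taking homology gives the functors $HF^\circ$.

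**(c)** Apply Theorem 2.1 to $\underline F$ itself. For diagrams embedded in $Y$, the allowed edges induce the identity on $H_2(Y)$ and on $\mathrm{Spin}^c(Y)$. So the twisted complexes for $(Y,z,\mathfrak s)$ form a transitive system up to $\approx$.

Any orientation system differs from the canonical one by a character $\chi:H_2(Y)\to\{\pm1\}$, and its complex is obtained by setting $e^h=\chi(h)$. This substitution turns every factor $\pm e^h$ into a sign. The result is a transitive system in $P(K(\mathbb Z[U]))$. ∎
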